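\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\UC}{\partial\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathfrak U}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\kk}{\mathsf k}
\newcommand{\id}{\mathsf{id}}
\newcommand{\di}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\title[Value regions of univalent self-maps]{Value regions of univalent self-maps with prescribed boundary fixed points}
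\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C75, 30C35; Secondary 30C70, 30C80, 30D05}
\keywords{Univalent self-map; boundary regular fixed point; value region; quadratic differential; Cowen--Pommerenke inequalities}

\begin{document}

\begin{abstract}
We consider univalent self-maps $\varphi$ of the unit disk with a given Denjoy--Wolff point $\tau$ and $n$ boundary fixed points at which the angular derivatives have given upper bounds. For every $n$ and every position of $\tau$ we describe the joint range of $\varphi(z_0)$ and $\log\varphi'(\tau)$, previously known at the level of infinitesimal generators. Its sections are convex, and each boundary point is delivered by exactly one slit map. The range of $\varphi(z_0)$ alone is found in closed form: it is the set on which an explicit matrix of order $n+1$ is positive semidefinite.
\end{abstract}

\maketitle
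\tableofcontents

\section{Introduction}
The angular derivatives of a univalent self-map $\varphi$ of $\D:=\{|z|<1\}$ at its repelling boundary fixed points $\sigma_1,\dots,\sigma_n$ control the behaviour of $\varphi$ elsewhere. Cowen and Pommerenke~\cite{CP} found the exact range of $\log\varphi'(\tau)$ at the Denjoy--Wolff point $\tau$. Sharp estimates of various real functionals followed, see e.g.\ \cite{PV,AV,CDV,FLSV}.

As far as we know, complete value regions involving the image of a non-fixed point $z_0\in\D$ are available in two situations. Gumenyuk and Prokhorov~\cite{GP} found the range of $\varphi(z_0)$ for $n=1$ and $\tau\in\UC$. Contreras, D\'{\i}az-Madrigal and Gumenyuk \cite[Theorems 6.4 and 6.8]{CDG} allowed any $n$ and $\tau$, but worked with infinitesimal generators $G$ of one-parameter semigroups $(\phi_t)$. They found the joint range of $G(z_0)$ and $G'(\tau)$. These are the derivatives at $t=0$ of $\phi_t(z_0)$ and $\log\phi_t'(\tau)$.

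Here we solve the corresponding problem for the maps themselves, whether or not they belong to a semigroup. Theorem~\ref{T1} describes the joint range of $\varphi(z_0)$ and $\log\varphi'(\tau)$ and all the extremal maps. Theorem~\ref{T2} gives the range of $\varphi(z_0)$ by an explicit condition of Pick type. It extends the region of~\cite{GP} to all $n$ and to interior $\tau$. The joint range is described by a finite-dimensional family of differential equations, and in general we have no closed formula for it. Theorem~\ref{T3} shows that for $\tau\in\UC$ the natural candidate for such a formula is correct if and only if $n=1$.

Our tools are classical: Schiffer's variational method, the length--area method behind Jenkins' General Coefficient Theorem~\cite{J}, and the Dirichlet principle. Slit maps play a similar role for embeddings of Riemann surfaces, see Ioffe~\cite{Io} and Kahn, Pilgrim and Thurston~\cite{KPT}. The necessity of our matrix condition is a Grunsky-type inequality in the tradition of~\cite{Ne,CP,PV}; the main point is its sufficiency. This rests on a count of zeros. A self-map cannot preserve an arc between repelling fixed points that avoids $\tau$, a fact also used in~\cite{G1,G2}. As a result, almost all zeros of the relevant quadratic differential lie on $\UC$.

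Sect.~\ref{S2} fixes the notation, and Sect.~\ref{S3} states the results. In Sect.~\ref{S4} we prove that slit maps are extremal, and in Sect.~\ref{S5} that there are no other extremal maps. The matrix condition is treated in Sect.~\ref{S6}.

\section{Preliminaries}\label{S2}
\subsection{Boundary fixed points}
For the following facts see~\cite{BCD}. A point $\sigma\in\UC$ is a \emph{boundary regular fixed point} (BRFP) of a holomorphic map $\varphi:\D\to\D$ if $\varphi$ has angular limit $\sigma$ and a finite angular derivative there. Then $\varphi'(\sigma)>0$ is the radial limit of both $\varphi'(z)$ and $(1-|\varphi(z)|)/(1-|z|)$. It is also the least constant in Julia's inequality
\begin{equation}\label{Julia}
\frac{|\varphi(z)-\sigma|}2\le\frac{|\varphi(z)-\sigma|^2}{1-|\varphi(z)|^2}\le\varphi'(\sigma)\frac{|z-\sigma|^2}{1-|z|^2},\qquad z\in\D.
\end{equation}
The second inequality is strict unless $\varphi$ is an automorphism. Every $\varphi\ne\id$ has exactly one fixed point $\tau$, interior or boundary regular, with $|\varphi'(\tau)|\le1$. It is called the \emph{DW-point}.

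Fix $F=\{\sigma_1,\dots,\sigma_n\}\subset\UC$, $n\ge1$, and $\tau\in\overline\D\setminus F$. The class $\U_\tau[F]$ consists of $\id$ and all univalent self-maps with DW-point $\tau$ and BRFPs at the points of $F$.

\begin{result}[{\cite{Go}, \cite[Theorem 6.1]{CDG}}]\label{TA}
If $m_1,\dots,m_n>0$ and $\Re c\ge0$, then
\[
G(z)=(\tau-z)(1-\bar\tau z)\Big(c+\sum_{k=1}^n\frac{|\tau-\sigma_k|^2}{2m_k}\,\frac{\sigma_k+z}{\sigma_k-z}\Big)^{-1}
\]
generates a semigroup $(\phi_t)\subset\U_\tau[F]$ with $\phi_t'(\sigma_k)=e^{m_kt}$.
\end{result}

\begin{result}[{\cite{G1,G2}, \cite[Theorem 7.1]{CDG}}]\label{TB}
Every $\varphi\in\U_\tau[F]$ can be joined to $\id$ by a path in $\U_\tau[F]$, continuous for locally uniform convergence, along which the angular derivatives at $\sigma_1,\dots,\sigma_n$ are bounded.
\end{result}

\subsection{The two cases}
Fix $z_0\in\D\setminus\{\tau\}$. If $\tau\in\D$, we may assume that $\tau=0$.

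In the \emph{elliptic case} $\tau=0$, put $\I:=\{1,\dots,n\}$ and $\U:=\U_0[F]$. For $\varphi\in\U$ there is a branch $\Psi[\varphi]$ of $\log(\varphi(z)/z)$ with angular limit $0$ at every $\sigma_k$ \cite[Lemma 7.2]{CDG}. Fix a value $v_0$ of $\log z_0$ and set
\[
v(\varphi):=v_0+\Psi[\varphi](z_0)\in\Pi:=\{\Re v<0\},\qquad \omega(\varphi):=-\Psi[\varphi](0).
\]
For $v\in\Pi$ we write $w:=e^v$.

In the \emph{non-elliptic case} $\tau\in\UC$, put $\sigma_0:=\tau$ and $\I:=\{0,\dots,n\}$. Let $\U$ consist of all univalent self-maps with BRFPs at $\sigma_0,\dots,\sigma_n$. Set $v(\varphi):=\varphi(z_0)$, $\Pi:=\D$, $v_0:=z_0$ and $w:=v$. The variable $\omega$ and the coefficient $b$ introduced below are to be omitted in this case.

In both cases $w=\varphi(z_0)$ when $v=v(\varphi)$, and we put
\[
s_k(\varphi):=\log\varphi'(\sigma_k),\qquad k\in\I .
\]
We write $\sigma_k=e^{i\theta_k}$, where the $\theta_k$ increase with $k$ and lie in an interval of length less than $2\pi$. In the non-elliptic case, $\U_\tau[F]=\{\varphi\in\U:s_0(\varphi)\le0\}$.

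Apply Theorem~\ref{TB} with the DW-point of a given $\varphi\in\U$, deleting this point from the list of the $\sigma_k$ if necessary. We obtain a path in $\U$ from $\id$ to $\varphi$ along which all $s_k$ are bounded above. We call it \emph{a path for $\varphi$}.

\begin{lemma}\label{Lcomp}
Let $\varphi_m\in\U$ converge locally uniformly to $\varphi:\D\to\D$, with all $s_k(\varphi_m)$ bounded above. Then $\varphi\in\U$, $s_k(\varphi)\le\liminf s_k(\varphi_m)$, $v(\varphi_m)\to v(\varphi)$ and $\omega(\varphi_m)\to\omega(\varphi)$.
\end{lemma}
\begin{proof}
Inequality \eqref{Julia} passes to the limit. Hence $\varphi$ is non-constant, so univalent, and has BRFPs with the stated bounds. In the elliptic case, \eqref{Julia} also shows that $\Psi[\varphi_m]$ and $\Psi[\varphi]$ are principal values of the logarithm on a fixed radial segment ending at $\sigma_1$. Therefore $\Psi[\varphi_m]\to\Psi[\varphi]$.
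\end{proof}

\subsection{Quadratic differentials}
We call a rational quadratic differential $Q=Q(z)\di z^2\not\equiv0$ \emph{admissible for $w$} if $-z^2Q(z)\ge0$ on $\UC$ and $Q$ is holomorphic in $\overline\D$, apart from an at most simple pole at $w$ and at most double poles at $\tau,\sigma_1,\dots,\sigma_n$. Put
\[
c_k:=\lim_{z\to\sigma_k}(z-\sigma_k)^2Q(z)\ge0\quad(k\in\I),\qquad b:=\lim_{z\to0}z^2Q(z).
\]
Zeros and poles of $Q$ on $\UC$ have even order. Trajectories are always horizontal.

\begin{result}\label{TC}
{\rm(i)} Let $Q$ be admissible. After removal of finitely many trajectories and points, $\D$ splits into finitely many domains, each swept out either by closed trajectories or by trajectories with both ends at double poles.

{\rm(ii)} Let $Q$ be holomorphic in a domain $Y$, and let $\gamma$ be a compact arc of a trajectory or a closed trajectory. If $\gamma'$ is homotopic to $\gamma$ in $Y$ (with fixed end-points, respectively freely), then $\int_{\gamma'}|\Re\sqrt Q|\ge\int_\gamma|\sqrt Q|$.
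\end{result}
Part (i) combines the basic structure theorem \cite[Ch.~III]{J} with the absence of recurrent trajectories in domains of connectivity at most three \cite[\S15]{St}. Part (ii) is the minimal height property, applied to $-Q$; see \cite[\S\S14, 19, 24]{St}.

\section{Main results}\label{S3}
We say that $\varphi\in\U$ \emph{delivers} the point $(v,\omega,s)\in\Pi\times\C\times\R^{\I}$ if
\[
v(\varphi)=v,\qquad\omega(\varphi)=\omega,\qquad s_k(\varphi)\le s_k\quad(k\in\I).
\]
Let $\W$ be the set of all points delivered by some $\varphi\in\U$, and let $\W_v$ be its section over $v$. By Lemma~\ref{Lcomp}, $\W$ is closed in $\Pi\times\C\times\R^\I$.

\begin{definition}
A map $\varphi\in\U$ is a \emph{slit map} if $\D\setminus\varphi(\D)$ has zero area and
\begin{equation}\label{ODE}
Q_1(\varphi(z))\,\varphi'(z)^2=Q_0(z),\qquad z\in\D,
\end{equation}
for some $Q_0$ admissible for $z_0$ and some $Q_1$ admissible for $\varphi(z_0)$. The pair $(Q_0,Q_1)$ is regarded as part of the data. With the coefficients $c_k$, $b$ of $Q_1$ we put
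\[
L_\varphi(\omega,s):=\sum_{k\in\I}c_k\big(s_k-s_k(\varphi)\big)-2\Re\big(b\,(\omega-\omega(\varphi))\big).
\]
\end{definition}

\begin{theorem}\label{T1}
The following statements hold in both cases.
\begin{itemize}
\item[(A)] If $\varphi$ is a slit map, $\psi\in\U$ and $v(\psi)=v(\varphi)$, then $L_\varphi(\omega(\psi),s(\psi))\ge0$, with equality only for $\psi=\varphi$.
\item[(B)] A point $(v,\omega,s)$ lies on $\partial\W$ if and only if it is delivered by a slit map $\varphi$ such that
\begin{equation}\label{slack}
c_k=0\quad\text{whenever}\quad s_k(\varphi)<s_k.
\end{equation}
No other element of $\U$ delivers this point.
\item[(C)] Let $v\ne v_0$, and in the elliptic case let $\Re v<\Re v_0$. Then $\W_v$ is a convex set with non-empty interior, namely
\[
\W_v=\{(\omega,s): L_\varphi(\omega,s)\ge0\text{ for all slit maps $\varphi$ with }v(\varphi)=v\}.
\]
\item[(D)] For every slit map $\varphi\neq\id$ there are $a\in\overline\D$, $\kappa_j\in\UC$ and $C\neq0$ such that
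\begin{equation}\label{normal}
Q_1(z)=C\,\frac{(z-a)(1-\bar az)\prod_{j=1}^{m}(z-\kappa_j)^2}{(z-w)(1-\bar wz)(z-\tau)^2\prod_{k=1}^n(z-\sigma_k)^2},
\end{equation}
where $m=n$ in the elliptic case and $m=n-1$ in the non-elliptic case.
\end{itemize}
\end{theorem}

The sections not covered by (C) are trivial: $\W_{v_0}=\{\omega=0,\ \text{all }s_k\ge0\}$, and the others are empty by the Schwarz Lemma. By (D), equation \eqref{ODE} involves at worst elliptic integrals, however large $n$ is.

To compare with~\cite{CDG}, fix $s$ in the elliptic case. Then the range of $(v,\omega)$ is compact, and each of its boundary points comes from exactly one map. By (A) and (B), its sections $\{\omega:(v,\omega,s)\in\W\}$ are strictly convex. They replace the disks of \cite[Theorem 6.4]{CDG}. In the non-elliptic case the multiplier at $\tau$ is recorded by $s_0$; see also Remark~\ref{Req}.

We turn to the range of $\varphi(z_0)$. For $v\in\Pi$ define a real symmetric matrix $E(v)=(E_{jk})_{j,k=0}^n$ as follows. In the non-elliptic case,
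\begin{equation}\label{EN}
E_{kk}:=\log\frac{4|\sigma_k-w|^2}{1-|w|^2},\qquad E_{jk}:=\log\cot\frac{\pi h_{jk}}2\quad(j<k),
\end{equation}
where $h_{jk}$ is the harmonic measure at $w$ of the arc $\{e^{i\theta}:\theta_j<\theta<\theta_k\}$.

In the elliptic case let $r:=|w|$, and let $K,K'$ be the complete elliptic integrals of modulus $r$. Put
\[
\mu:=\frac{\pi K'}{2K},\qquad x_k:=\frac{\pi}{2K}\int_0^{\theta_k-\Im v}\frac{\di\theta}{|1-re^{i\theta}|}.
\]
Let $\vartheta_1,\dots,\vartheta_4$ be the Jacobi theta functions with nome $e^{-2\mu}$, in the notation of~\cite{WW}. For distinct $j,k\ge1$ set
\begin{equation}\label{EE}
\begin{gathered}
E_{00}:=\frac1{2\mu},\qquad E_{0k}:=\frac{x_k}{2\mu},\qquad
E_{kk}:=\frac{x_k^2}{2\mu}+\log\frac{2|\sigma_k-w|\,\vartheta_4(x_k)}{\sqrt r\,\vartheta_4(0)},\\
E_{jk}:=\frac{x_jx_k}{2\mu}+\log\bigg|\frac{\vartheta_4\big((x_j+x_k)/2\big)}{\vartheta_1\big((x_j-x_k)/2\big)}\bigg|.
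\end{gathered}
\end{equation}
Finally, with $s_0:=0$ in the elliptic case, put
\[
M(v,s):=\diag(s_0,s_1,\dots,s_n)+E(v_0)-E(v).
\]

\begin{theorem}\label{T2}
Let $v\in\Pi$, $s_1,\dots,s_n\in\R$ and $s_0=0$. There exists $\varphi\in\U_\tau[F]$ with $v(\varphi)=v$ and $\varphi'(\sigma_k)\le e^{s_k}$ for $k=1,\dots,n$ if and only if $M(v,s)$ is positive semidefinite. If in addition $\det M(v,s)=0$, then $\varphi$ is unique.
\end{theorem}

For $v\neq v_0$ the unique map is given by equation \eqref{UU} below. For $n=1$, $\tau=1$, $\sigma_1=-1$, evaluating the determinant gives the region of \cite[Theorem 1]{GP}, with $z_0$ added. For $n=1$, $\tau=0$ and $|w|<|z_0|$, the condition reads
\[
s_1\ge\frac{\big(x_1(v)-x_1(v_0)\big)^2}{2\big(\mu(v)-\mu(v_0)\big)}+N(v)-N(v_0),\qquad N(v):=\log\frac{|\sigma_1-w|\,\vartheta_4(x_1)}{\sqrt r\,\vartheta_4(0)}.
\]

In the non-elliptic case $M(v,s)$ is defined for every $s_0$, and one may hope that it describes all of $\W$.

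\begin{theorem}\label{T3}
In the non-elliptic case, $\W\subset\{(v,s):M(v,s)\text{ is positive semidefinite}\}$. The two sets coincide if $n=1$, and they differ if $n\ge2$.
\end{theorem}

\section{Slit maps}\label{S4}
Throughout this section $\varphi\ne\id$ is a slit map and $J:=\{k\in\I:c_k>0\}$. The components of $\UC\setminus\{\sigma_k:k\in J\}$ are called \emph{arcs}. An arc is \emph{free} if it contains no zero of $Q_1$.

\subsection{Counting zeros}
\begin{lemma}\label{Larc}
{\rm(i)} For $k\in J$, $\varphi$ extends conformally to a neighbourhood of $\sigma_k$ and maps $\UC$ into $\UC$ there.

{\rm(ii)} If $J\neq\emptyset$ and $\Gamma$ is a free arc, then $\varphi$ is holomorphic on $\overline\Gamma$, $\varphi(\Gamma)=\Gamma$, and $\overline\Gamma$ contains the DW-point of $\varphi$.

{\rm(iii)} Formula \eqref{normal} holds and $L_\varphi\not\equiv0$. In the non-elliptic case, $|a|=1$ if at most one arc is free.
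\end{lemma}
\begin{proof}
Letting $z\to\sigma_k$ radially in \eqref{ODE}, we see that $Q_0$ and $Q_1$ have the same $c_k$. For $k\in J$ choose conformal coordinates $t_0,t_1$ vanishing at $\sigma_k$, real on $\UC$, with positive imaginary part in $\D$, and such that $Q_i=c_k\,\di t_i^2/t_i^2$. Then \eqref{ODE} gives $t_1\circ\varphi=Ct_0$ with $C>0$ near the radius. By the identity theorem this holds in a half-neighbourhood of $\sigma_k$, which proves (i).

Let $\Gamma$ be free. The primitives $V_i=\int\sqrt{Q_i}$ are holomorphic near $\Gamma$. We normalize them to be real on $\Gamma$ and to satisfy $V_1\circ\varphi=V_0$ near one end of $\Gamma$. Since $V_1$ maps $\Gamma$ diffeomorphically onto $\R$, the function $V_1^{-1}\circ V_0$ continues $\varphi$ along $\Gamma$ and maps $\Gamma$ into itself. The end-points are fixed. If $\varphi'>1$ at both of them, then $\arg\varphi(e^{i\theta})-\theta$ changes sign from plus to minus on $\Gamma$. This gives a fixed point with $\varphi'\le1$, and (ii) follows.

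A rational quadratic differential has at least four poles, counted with multiplicity. Hence $J=\emptyset$ can occur only in the elliptic case. Then $Q_1$ has a zero on $\UC$. Otherwise the same continuation, started at $\sigma_1$ and performed on the universal cover of $\UC$, would show that $|\varphi|=1$ on $\UC$. So $\varphi$ would be an automorphism, and hence $\id$.

Write $Q_1$ as a polynomial $P$ divided by the denominator of \eqref{normal}. Counting a drop in degree as zeros at $\infty$, the polynomial $P$ has $2m+2$ zeros, placed symmetrically with respect to $\UC$. It has a double zero at each $\sigma_k$ with $k\in\I\setminus J$, and a further double zero for each arc that is not free. By (ii), no arc is free in the elliptic case, and at most two are free in the non-elliptic case. This accounts for $m$ double zeros on $\UC$ and proves \eqref{normal}.

There is one more double zero on $\UC$ in the non-elliptic case with at most one free arc, and also when $J=\emptyset$. Then $|a|=1$. For $J=\emptyset$ this implies $b\ne0$, so $L_\varphi\not\equiv0$ in all cases.
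\end{proof}

\subsection{The extremal property}
\begin{proof}[Proof of Theorem \ref{T1}\,(A) and (D)]
Part (D) is Lemma~\ref{Larc}\,(iii). For the slit map $\id$, part (A) is immediate. Indeed, $\psi(z_0)=z_0$ forces $\psi=\id$ in the elliptic case. In the non-elliptic case it forces either $\psi=\id$ or $s_k(\psi)>0$ for all $k$, while some $c_k$ is positive.

So let $\varphi\neq\id$. Put $Q:=Q_1$, $\Delta:=\varphi(\D)$, $f:=\psi\circ\varphi^{-1}$ and
\[
d_k:=\sqrt{c_k}\,\big(s_k(\psi)-s_k(\varphi)\big),\qquad D:=\omega(\varphi)-\omega(\psi).
\]
Lengths and areas refer to the metric $|Q|^{1/2}$. Let $Y:=\D\setminus\{w,\tau\}$. By Theorem~\ref{TC}\,(i) applied to $Q_0$, almost all of $\Delta$, and hence of $\D$, is swept out by trajectories $\gamma\subset\Delta\cap Y$ of $Q$ that are closed or join double poles.

\emph{Step 1: a homotopy.} Paths for $\varphi$ and $\psi$ combine into a path $(\varphi_u)_{u\in[0,1]}$ from $\varphi$ to $\psi$. The curve $u\mapsto v(\varphi_u)$ is a loop in the convex domain $\Pi$. Let $h_u$ be the time-one map of the vector field $\chi\cdot(v(\varphi)-v(\varphi_u))$, written in the coordinate $\log z$ in the elliptic case and $z$ otherwise. Here $\chi$ is a smooth radial function with compact support in $\D\setminus\{\tau\}$, equal to $1$ on a sufficiently large annulus, respectively disk. Then $h_0=h_1=\id$ and $h_u(\varphi_u(z_0))=w$. Therefore
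\[
f_u:=h_u\circ\varphi_u\circ\varphi^{-1}:\Delta\cap Y\to Y
\]
is a homotopy from the inclusion to $f$. By \eqref{Julia}, $f_u(z)\to\sigma_k$ uniformly in $u$ as $z\to\sigma_k$ non-tangentially, for $k\in J$. In the elliptic case, the increment of $\log f_u(z)$ over $u\in[0,1]$ is $D+O(|z|)$ as $z\to0$.

\emph{Step 2: truncation.} Let $k\in J$ and let $t_1$ be as in Lemma~\ref{Larc}. In the coordinate $\zeta=x+iy:=\sqrt{c_k}\,(\pi i-\log t_1)$ we have $Q=\di\zeta^2$. For large $R$ the half-strip
\[
S_k(R):=\{x>R,\ 0<y<\pi\sqrt{c_k}\}
\]
lies in $\Delta$. Along each horizontal line, $f(\zeta)=\zeta-d_k+o(1)$ as $x\to+\infty$.

Let $e_k(R,y)$ be the least $e\ge d_k$ such that $f(x+iy)\in S_k(R)$ for all $x>R+e$. Then $e_k(R,y)\to d_k$ as $R\to\infty$. By \eqref{Julia} applied to $\psi$, we have $|t_1\circ f|\le C|t_1|^2/\Im t_1$ whenever the right-hand side is small. Hence $e_k(R,y)\le C(1+|\log\sin(y/\sqrt{c_k})|)$, and dominated convergence gives
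\begin{equation}\label{ek}
\int_0^{\pi\sqrt{c_k}}e_k(R,y)\,\di y\to\pi\sqrt{c_k}\,d_k .
\end{equation}

If $b\ne0$, choose a coordinate $t$ at $0$ with $Q=b\,\di t^2/t^2$. Put $B:=\{|t|<1/R\}$ and $\zeta:=\beta\log t$, where $\beta^2=b$ and $\Re\beta\ge0$. If $\Re\beta=0$, the trajectories near $0$ are the circles $|t|=\mathrm{const}$. Otherwise they tend to $0$ as $\Re\zeta\to-\infty$, and these ends have total transverse measure $2\pi\Re\beta$. If $b=0$, or in the non-elliptic case, put $B:=\emptyset$ and $\beta:=0$.

Let $S:=\bigcup_{k\in J}S_k(R)$ and $X:=\D\setminus(S\cup B)$, and let $A<\infty$ be the area of $X$. Let $\gamma^*$ be obtained from $\gamma\setminus B$ by deleting the half-line $x>R+e_k(R,y)$ from each end at a point $\sigma_k$. Let $X^*$ be the union of all $\gamma^*$. Define $\rho:=|f^*Q/Q|^{1/2}$ on $\Delta\setminus f^{-1}(S)$ and $\rho:=0$ on $f^{-1}(S)$.

\emph{Step 3: lengths.} Let $N(\gamma)$ be the number of ends of $\gamma$ at $0$. We claim that
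\begin{equation}\label{len}
\int_{\gamma^*}\rho\,|\sqrt Q|\ \ge\ \operatorname{length}(\gamma\cap X)-N(\gamma)\big(\Re(\beta D)+o(1)\big),
\end{equation}
uniformly in $\gamma$. We compare $f(\gamma^*)$ with $\gamma$, treating the ends as follows.

At an end at $\sigma_k$, prolong $\gamma^*$ to a point $p$ so distant that the track $u\mapsto f_u(p)$ lies in $S_k(R)$. Join $f(p)$ to $p$ along this track. Everything added to $f(\gamma^*)$ lies in $S$.

At an end at $0$, with end-point $p\in\partial B$, the homotopy determines the value $\zeta(f(p))=\zeta(p)+\beta D+o(1)$. Prolong $\gamma^*$ to a point $p'$ with much smaller $\Re\zeta$, and join $f(p)$ to $p'$ by a segment in the coordinate $\zeta$. The integral of $|\Re\sqrt Q|$ over this segment exceeds the length of the prolongation by $\Re(\beta D)+o(1)$.

By Step 1, the resulting curve is homotopic in $Y$ to the prolonged arc of $\gamma$. If $\gamma$ is closed, then $f(\gamma)$ is freely homotopic to $\gamma$ and nothing needs to be added. Now apply to both curves the retraction $x+iy\mapsto\min(x,R)+iy$ in each half-strip. It is homotopic to the identity, and it removes the contribution of $S$ to $\int|\Re\sqrt Q|$. Theorem~\ref{TC}\,(ii) then gives \eqref{len}.

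\emph{Step 4: areas.} Integrating \eqref{len} with respect to the transverse measure, we get
\[
\iint_{X^*}\rho\,|Q|\ge A-2\pi\Re\beta\,\Re(\beta D)+o(1).
\]
By \eqref{ek}, the area of $X^*$ is $A+\pi\sum_k\sqrt{c_k}\,d_k+o(1)$. The map $f$ is injective, and if $b\neq0$ then $f(B)\supset\{|t|<|e^D|(1-o(1))/R\}$. Hence
\[
\iint_{X^*}\rho^2|Q|\le A-2\pi|b|\Re D+o(1).
\]
Since $2\Re\beta\,\Re(\beta D)=\Re(bD)+|b|\Re D$, these three relations yield
\[
\iint_{X^*}(\rho-1)^2|Q|\le\pi\sum_k\sqrt{c_k}\,d_k+2\pi\Re(bD)+o(1).
\]
Letting $R\to\infty$ and using Fatou's Lemma, we obtain
\begin{equation}\label{defect}
\iint_\Delta\big(|f^*Q|^{1/2}-|Q|^{1/2}\big)^2\le\pi L_\varphi\big(\omega(\psi),s(\psi)\big).
\end{equation}

\emph{Step 5: equality.} If the right-hand side of \eqref{defect} vanishes, then $f^*Q/Q$ is constant. By Lemma~\ref{Larc}\,(iii), $Q$ has a double pole, and comparison at this pole shows that the constant is $1$. Recall that $f(w)=w$.

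If $a\ne w$ in \eqref{normal}, then $Q=\di t^2/t$ in a suitable coordinate at $w$, and $f^*Q=Q$ forces $f=\id$. If $a=w$, then $Q=\eta^2$ for a meromorphic differential $\eta$ in $\D$ that is regular and non-zero at $w$. We have $f^*\eta=\pm\eta$, and the sign is plus by comparison at the double pole. Again $f=\id$.
\end{proof}

\section{Variations and the joint value region}\label{S5}
\begin{proposition}\label{Pvar}
If $\varphi\in\U$ delivers a point $(v,\omega,s)\in\partial\W$, then $\varphi$ is a slit map satisfying \eqref{slack}. If, in the elliptic case, $(v,s)$ is a boundary point of the projection of $\W$ along $\omega$, then we can also arrange that $b=0$.
\end{proposition}
\begin{proof}
We vary $\varphi$ together with the marked sets $P_0:=\{z_0,\tau\}\cup F$ in the source and $P_1:=\{w,\tau\}\cup F$ in the target.

Let $\mathcal G$ be the convex cone spanned by the generators of automorphism groups of $\D$ and the generators
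\[
G_x(z):=-z\,\frac{x+z}{x-z},\qquad x\in\UC\setminus P_0 .
\]
For $G\in\mathcal G$ let $\phi^G$ be the time-one map of its flow. Let $\mathcal B$ be the space of bounded measurable Beltrami coefficients supported on the union of a compact subset of $\varphi(\D)\setminus P_1$ and a compact subset of $\D\setminus\varphi(\D)$. Write $h^\nu$ for the quasiconformal self-map of $\D$ with coefficient $\nu$ that fixes $1,i,-1$. For small $G_0,G_1\in\mathcal G$ and $\nu\in\mathcal B$, the map
\[
\tilde\varphi:=\phi^{G_1}\circ h^\nu\circ\varphi\circ(h^{\varphi^*\nu})^{-1}\circ\phi^{G_0}
\]
is a univalent self-map of $\D$.

Near the marked points, $\tilde\varphi=H_1\circ\varphi\circ H_0^{-1}$, where $H_0,H_1$ are conformal and preserve $\UC$. In any finite-dimensional family of triples $(G_0,G_1,\nu)$, these germs depend smoothly on the parameters~\cite{AB}. Their first variations are the vector fields $X_0=-G_0+\dot h^{\varphi^*\nu}$ and $X_1=G_1+\dot h^\nu$.

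The \emph{record} of $\tilde\varphi$ consists of the points $H_i(p)$, $p\in P_i$, $i=0,1$, and of the numbers $\log(H_1'(p)/H_0'(p))$, $p\in\{\tau\}\cup F$. For $p\in\UC$ we keep only the real part of this number. We omit the number at $\sigma_k$ if $s_k(\varphi)<s_k$. For the second assertion we also omit the number at $\tau=0$. The first variations of the record form a convex cone in a finite-dimensional real vector space.

Suppose that this cone is the whole space. Choose finitely many variations whose non-negative combinations fill it. The record is a smooth function of their coefficients near $0$. Its differential at $0$ is onto and annihilates a vector with positive entries. By the Implicit Function Theorem, every record near that of $\varphi$ is attained with small positive coefficients. In particular, we can keep $P_0$, $\tau$ and $F$ in place and change $w$ and the recorded derivatives arbitrarily. By the chain rule and Lemma~\ref{Lcomp}, our point is then an interior point, contrary to the hypothesis.

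Hence some non-zero linear functional is non-negative on the cone. It has the form $\ell_1(X_1)-\ell_0(X_0)$, where
\[
\ell_i(X)=\sum_p\Res_p(Q_{i,p}X).
\]
Here $X$ is extended by reflection, and $p$ runs over $P_i$ and its reflection in $\UC$. The $Q_{i,p}$ are principal parts of quadratic differentials, symmetric with respect to $\UC$. They have order at most one at $z_0$, respectively $w$, and at most two at $\tau$ and on $F$. Their coefficients of order two vanish at the points where the derivative was omitted.

Generators of automorphism groups can be used with either sign. So $\ell_i$ vanishes on them, and by complex linearity the sum of residues vanishes for all holomorphic vector fields on the sphere. This is precisely the condition for the $Q_{i,p}$ to be the principal parts of a rational quadratic differential $Q_i$. This differential is unique, hence symmetric. The Residue Theorem and Stokes' formula give
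\[
\ell_i(G_x)=-2x^2Q_i(x),\qquad \ell_1(\dot h^\nu)-\ell_0(\dot h^{\varphi^*\nu})=-\frac2\pi\Re\iint_\D\big(\nu\,Q_1-(\varphi^*\nu)\,Q_0\big).
\]
The first formula shows that $-x^2Q_i(x)\ge0$ on $\UC$. The second expression vanishes for all $\nu\in\mathcal B$. Taking $\nu$ supported in $\varphi(\D)$, we get \eqref{ODE}. Since the functional is non-zero, neither $Q_0$ nor $Q_1$ vanishes identically. Taking $\nu$ supported in $\D\setminus\varphi(\D)$, we find that $Q_1=0$ almost everywhere on this set, which therefore has zero area.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}\,(B) and (C)]
The necessity in (B) is Proposition~\ref{Pvar}. Conversely, let a slit map $\varphi$ deliver $(v,\omega,s)$ and satisfy \eqref{slack}. Then $L_\varphi(\omega,s)=0$, while $L_\varphi\ge0$ on $\W_v$ by (A). If $L_\varphi\not\equiv0$, the point lies on $\partial\W$. If $L_\varphi\equiv0$, then $\varphi=\id$ and the case is elliptic, so $\W_v$ has empty interior and the conclusion is the same. Any $\psi$ delivering the same point satisfies $L_\varphi(\omega(\psi),s(\psi))\le0$, whence $\psi=\varphi$.

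To prove (C), we first find an interior point of $\W_v$. In the elliptic case take $\Re\delta>0$ and $\varepsilon>0$. Let $(\phi_t)\subset\U$ be generated, as in Theorem~\ref{TA}, by
\[
G(z)=-\frac z{1/\delta+\varepsilon p_0(z)},\qquad p_0(z):=\sum_{k=1}^n\frac{\sigma_k+z}{\sigma_k-z}.
\]
The quantity
\[
v(\phi_1)=v_0-\int_0^1\frac{\di t}{1/\delta+\varepsilon p_0(\phi_t(z_0))}
\]
is holomorphic in $\delta$ and tends to $v_0-\delta$ locally uniformly as $\varepsilon\to0$. By Hurwitz's Theorem we can make it equal to $v$. The field $G$ points strictly inwards on $\UC\setminus F$, so $\phi_1(\D)$ omits an open subset of $\D$. Thus $\phi_1$ is not a slit map, and by (B) it delivers an interior point. In the non-elliptic case, use the same construction for the boundary points $\sigma_0,\dots,\sigma_n$ and an interior fixed point $\tau'\ne w$ that is hyperbolically closer to $w$ than to $z_0$.

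By (A), $\W_v$ is contained in the intersection of half-spaces in (C). Given a point $y\notin\W_v$, join it by a segment to an interior point $y_0$ of $\W_v$. The open segment contains a boundary point $y_1$. For the corresponding slit map we have $L_\varphi(y_1)=0<L_\varphi(y_0)$, and hence $L_\varphi(y)<0$.
\end{proof}

\begin{remark}\label{Req}
In the non-elliptic case, every interior point $(v,s)$ of $\W$ is delivered with $s_k(\varphi)=s_k$ for all $k$. Take $\psi$ with $v(\psi)=v$ and all $s_k(\psi)<s_k$. Then compose it with a map from Theorem~\ref{TA} that fixes $w$ and has angular derivatives $e^{s_k-s_k(\psi)}$ at $\sigma_0,\dots,\sigma_n$. Together with (B), this determines the exact values of $\varphi'(\tau)$ compatible with the other data.
\end{remark}

\section{The matrix condition}\label{S6}
\subsection{Odd Dirichlet spaces}
For $v\in\Pi$ we use the simply connected covering $\pi_v:\Sigma_v\to\D$ with branching of order two over $w$ and, in the elliptic case, over $0$. We also fix points $q_k=q_k(v)\in\partial\Sigma_v$ over $\sigma_k$ that depend continuously on $v$.

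In the non-elliptic case,
\[
\Sigma_v=\D,\qquad\pi_v(p)=\frac{p^2+w}{1+\bar wp^2},\qquad q_k=e^{i\theta_k/2}\frac{1-\bar\sigma_kw}{|1-\bar\sigma_kw|}.
\]
Note that $\arg q_k-\arg q_j=\pi h_{jk}$ for $j<k$. In the elliptic case,
\[
\Sigma_v=\{|\Im p|<\mu\},\qquad\pi_v(p)=w\operatorname{cd}^2(Kp/\pi;r),\qquad q_k=x_k-i\mu .
\]
The deck group is now $p\mapsto\pm p+2\pi l$, $l\in\mathbb Z$. Moreover, $\pi_v(-i\mu)=w/r$, and $|\di p/\di z|=\pi/(2K|z-w|)$ for $z=\pi_v(p)\in\UC$. This explains the definition of $x_k$.

Let $\mathcal H_v$ be the Hilbert space of odd holomorphic functions $h$ in $\Sigma_v$, with $2\pi$-periodic derivative in the elliptic case, for which $\|h\|^2:=\frac1\pi\iint|h'|^2$ is finite. The integral is taken over a fundamental domain of the deck group.

In the non-elliptic case the odd powers $p^l$ form an orthogonal basis with $\|p^l\|^2=l/2$. The reproducing kernel is therefore
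\[
\kk_v(p,q)=\log\frac{1+p\bar q}{1-p\bar q}.
\]
In the elliptic case the functions $p$ and $\sin lp$, $l\ge1$, form an orthogonal basis with squared norms $2\mu$ and $\frac l2\sinh2l\mu$. Hence
\begin{equation}\label{ker}
\kk_v(p,q)=\frac{p\bar q}{2\mu}+\sum_{l\ge1}\frac{\cos l(p-\bar q)-\cos l(p+\bar q)}{l\sinh2l\mu}
=\frac{p\bar q}{2\mu}+\log\frac{\vartheta_4((p+\bar q)/2)}{\vartheta_4((p-\bar q)/2)}.
\end{equation}
The period functional $\operatorname{per}h:=(h(p+2\pi)-h(p))/(2\pi)$ is represented by the function $p/(2\mu)$. Summing the series in \eqref{ker} on the boundary, we get
\begin{equation}\label{imk}
\Im\kk_v(x-i\mu,q_k)=\frac\pi2+\pi\Big\lfloor\frac{x-x_k}{2\pi}\Big\rfloor,\qquad x\notin x_k+2\pi\mathbb Z .
\end{equation}

Let $j,k\in\I$ be distinct, $p\to q_j$, $p'\to q_k$ and $z=\pi_v(p)$. Then in both cases
\begin{equation}\label{lim}
\begin{gathered}
\Re\kk_v(p,p')\to E_{jk},\qquad \kk_v(p,p)+\log(1-|z|^2)\to E_{jj},\\
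\Re\kk_v(p,q_j)+\log|z-\sigma_j|\to E_{jj}.
\end{gathered}
\end{equation}
In the non-elliptic case this is immediate. In the elliptic case it follows from \eqref{ker}, the above value of $|\di p/\di z|$, and the identities \cite[Chs.~XXI, XXII]{WW}
\[
|\vartheta_4(u-i\mu)|=e^{\mu/2}|e^{iu}\vartheta_1(u)|,\qquad \vartheta_1'(0)=\vartheta_2(0)\vartheta_3(0)\vartheta_4(0)=\frac{2K}\pi\sqrt r\,\vartheta_4(0).
\]

For $\xi=(\xi_0,\dots,\xi_n)\in\R^{n+1}$ put
\[
U_{v,\xi}(p):=\sum_{k\in\I}\xi_k\kk_v(p,q_k),
\]
with the additional term $\xi_0p/(2\mu)$ in the elliptic case.

\begin{lemma}\label{Lsq}
Let $U$ be odd and holomorphic in $\Sigma_v$, with $2\pi$-periodic derivative in the elliptic case. If $(\di U)^2=\pi_v^*Q$ for some $Q$ admissible for $w$, then $U=U_{v,\xi}$ for a real vector $\xi$ with $\xi_k^2=c_k$, $k\in\I$.
\end{lemma}
\begin{proof}
The differential $\di U$ extends meromorphically to $\partial\Sigma_v$ and is real there. Its poles are simple, lie over the points $\sigma_k$, and have residues $\pm\sqrt{c_k}$. The differential $\di\kk_v(\cdot,q_k)$ is also real on the boundary. It has residue $-1$ at $q_k$ and no other poles modulo the deck group. Subtracting a real combination of these differentials, we are left with one that is holomorphic up to the boundary and real on it. It is zero in the disk, and by periodicity it is a real multiple of $\di p$ in the strip.
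\end{proof}

Let $\varphi\in\U$ and $v=v(\varphi)$. Since $\varphi$ is univalent and maps branch values to branch values, it lifts to a holomorphic map
\[
g:\Sigma_{v_0}\to\Sigma_v,\qquad \pi_v\circ g=\varphi\circ\pi_{v_0}.
\]
We choose the lift by continuity along a path for $\varphi$, starting from the identity. Then $g$ is odd, and it commutes with $p\mapsto p+2\pi$ in the elliptic case. Inequality \eqref{Julia} holds uniformly along the path. Hence $g(p)\to q_k(v)$ as $p\to q_k(v_0)$ along the lift of the radius to $\sigma_k$.

\subsection{Necessity}
\begin{lemma}\label{Lnec}
For every $\varphi\in\U$ the matrix $M(v(\varphi),s(\varphi))$ is positive semidefinite.
\end{lemma}
\begin{proof}
Since $\varphi$ is injective, $T:h\mapsto h\circ g$ is a contraction from $\mathcal H_v$ to $\mathcal H_{v_0}$. It preserves periods. For $\xi\in\R^{n+1}$ and points $p_k\in\Sigma_{v_0}$, let $u\in\mathcal H_{v_0}$ represent the functional $h\mapsto\sum_{k\in\I}\xi_kh(p_k)$, with the additional term $\xi_0\operatorname{per}h$ in the elliptic case. Then $T^*u$ represents the same functional with $g(p_k)$ in place of $p_k$.

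Let $p_k\to q_k(v_0)$ along the lifted radii. We use \eqref{lim} and the radial limit $(1-|\varphi(z)|^2)/(1-|z|^2)\to\varphi'(\sigma_k)$ to obtain
\begin{equation}\label{gram}
0\le\|u\|^2-\|T^*u\|^2\longrightarrow\xi^{\mathsf T}M(v,s(\varphi))\,\xi .
\end{equation}
This proves the lemma.
\end{proof}

\subsection{Sufficiency}
\begin{lemma}\label{Lsing}
Let $\varphi\neq\id$ be a slit map with $v(\varphi)=v$, $s(\varphi)\le s$, satisfying \eqref{slack}. Suppose that in \eqref{normal} we have $a=0$ in the elliptic case and $|a|=1$ in the non-elliptic case. Then there is $\xi\in\R^{n+1}\setminus\{0\}$ with $M(v,s)\xi=0$ and
\begin{equation}\label{UU}
U_{v,\xi}\circ g=U_{v_0,\xi}.
\end{equation}
\end{lemma}
\begin{proof}
By hypothesis, $Q_1$ has no zeros in $\D$, and its poles in $\D$ are simple and lie exactly at the branch values of $\pi_v$. So $\pi_v^*Q_1=\Phi(p)\,\di p^2$ with $\Phi$ holomorphic and zero-free. The function $\Phi$ is even about $0$ and, in the elliptic case, about $\pi$. The same is then true of $\sqrt\Phi$. By Lemma~\ref{Lsq}, the odd primitive of $\sqrt\Phi$ is $U_{v,\xi}$ for some $\xi\ne0$. By \eqref{ODE} and the same lemma, $U_{v,\xi}\circ g=U_{v_0,\xi'}$ for some $\xi'$.

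Comparing the logarithmic singularities, we get $\xi_k'=\xi_k$ for $k\in\I$. In the elliptic case $b=0$, so there is $j\in J$. By Lemma~\ref{Larc}\,(i), $g$ maps boundary points just to the right of $q_j(v_0)$ to boundary points just to the right of $q_j(v)$. Compare imaginary parts at such points. Since $x_1<\dots<x_n<x_1+2\pi$ for both $v_0$ and $v$, formula \eqref{imk} gives $\xi_0'=\xi_0$. This proves \eqref{UU}.

Now take real parts in \eqref{UU} and let $p\to q_j(v_0)$ along the lifted radius. By \eqref{lim},
\[
(E(v_0)\xi)_j-(E(v)\xi)_j+s_j(\varphi)\xi_j=0,\qquad j\in\I .
\]
By \eqref{slack} we may replace $s_j(\varphi)$ with $s_j$. In the elliptic case $\Re\operatorname{per}U_{v,\xi}=(E(v)\xi)_0$, so equality of the periods in \eqref{UU} gives the remaining row of $M(v,s)\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Necessity follows from Lemma~\ref{Lnec}. Let $\mathcal A\subset\Pi\times\R^n$ be the set of all $(v,s_1,\dots,s_n)$ for which the required map exists. It is closed by Lemma~\ref{Lcomp}. We first show that
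\begin{equation}\label{claim}
\det M(v,s)=0\quad\text{at every point of $\partial\mathcal A$ with $v\ne v_0$.}
\end{equation}

By Proposition~\ref{Pvar}, a map $\varphi\neq\id$ delivering such a point is a slit map satisfying \eqref{slack}, with $b=0$ in the elliptic case. In that case $a=0$, and Lemma~\ref{Lsing} applies.

In the non-elliptic case it suffices, by Lemmas~\ref{Larc}\,(iii) and~\ref{Lsing}, to exclude two free arcs. By Lemma~\ref{Larc}\,(ii), both would have $\tau$ as an end-point. Hence $c_0>0$, and so $\varphi'(\tau)=1$ by \eqref{slack}. Pass to the upper half-plane with $\tau=\infty$. The two arcs become $(-\infty,y_1)$ and $(y_2,+\infty)$ with $y_1\le y_2$, and $\varphi$ is holomorphic and real on their closures. Therefore
\[
\varphi(z)=z+c+\int\frac{\di\lambda(t)}{t-z},
\]
where $c\in\R$ and $\lambda\ge0$ is a finite measure with compact support in $(y_1,y_2)$. As $y_1$ and $y_2$ are fixed,
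\[
0\le\int\frac{\di\lambda(t)}{t-y_1}=-c=\int\frac{\di\lambda(t)}{t-y_2}\le0 .
\]
Thus $\varphi=\id$, a contradiction. This proves \eqref{claim}.

Let $\mathcal O\subset\Pi\times\R^n$ be the open set on which $M$ is positive definite. The condition $M_{00}>0$ defines a half-plane or a horodisk in $\Pi$ that does not contain $v_0$. Over each compact subset of this domain, $\mathcal O$ contains all sufficiently large $s_1,\dots,s_n$. Moreover, $\mathcal O$ is stable under increasing any of these variables. Hence $\mathcal O$ is connected.

The set $\mathcal O$ meets $\mathcal A$. Indeed, Theorem~\ref{TA} with $c=1$ gives a map in $\U_\tau[F]$ that is not an automorphism, and for this map $M_{00}>0$ by the Schwarz or the Julia Lemma. By \eqref{claim}, $\mathcal O$ does not meet $\partial\mathcal A$. Therefore $\mathcal O\subset\mathcal A$.

Now let $M(v,s)$ be positive semidefinite. If $M_{00}>0$, then increasing $s_1,\dots,s_n$ by any $\varepsilon>0$ gives a point of $\mathcal O$. So $(v,s)\in\mathcal A$, because $\mathcal A$ is closed. If $M_{00}=0$, then also $M_{01}=0$. The two equalities imply $v=v_0$: the pair $(\mu,x_1)$ determines $v$ in the elliptic case, and the pair $(E_{00},h_{01})$ determines it in the non-elliptic case. Then all $s_k\ge0$, and $\id$ is the only solution.

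Finally, let $M(v,s)$ be positive semidefinite and singular, with $M_{00}>0$. A null vector has $\xi_k\ne0$ for some $k\ge1$, so any decrease of $s_k$ destroys positivity. Hence $(v,s)\in\partial\mathcal A$. A solution $\varphi$ is then a slit map satisfying \eqref{slack}, with $b=0$ in the elliptic case. Any other solution $\psi$ has $L_\varphi(\omega(\psi),s(\psi))\le0$, so $\psi=\varphi$ by Theorem~\ref{T1}\,(A).
\end{proof}

\begin{remark}
Theorem~\ref{T2} also settles the existence problem for countably many points $\sigma_k$. A map exists if and only if the matrix condition holds for every finite subset of them. To see this, solve the problem for an increasing sequence of finite subsets, pass to a convergent subsequence, and apply Lemma~\ref{Lcomp}.
\end{remark}

\subsection{The matrix condition and the joint region}
\begin{proof}[Proof of Theorem \ref{T3}]
The inclusion is Lemma~\ref{Lnec}.

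Let $n=1$, and let a slit map $\varphi$ deliver $(v,s)\in\partial\W$ and satisfy \eqref{slack}. If $\varphi$ is an automorphism, then Lemma~\ref{Lnec}, applied to $\varphi$ and $\varphi^{-1}$, gives $M(v,s(\varphi))=0$. So $M(v,s)=\diag(s-s(\varphi))$, which is singular because some $c_k$ is positive. If $\varphi$ is not an automorphism, then at most one arc is free by Lemma~\ref{Larc}\,(ii), and $M(v,s)$ is singular by Lemma~\ref{Lsing}. The set of $(v,s_0,s_1)$ on which $M$ is positive definite is connected and meets $\W$. Hence it lies in $\W$, and so does the set on which $M$ is semidefinite.

Let $n\ge2$. We work in the upper half-plane, with $\tau=\infty$ and the remaining fixed points $y_1,\dots,y_n\in\R$. Choose positive numbers $\alpha_k$ that are linearly independent over $\mathbb Q$, and put
\[
H(z):=\sum_{k=1}^n\alpha_k\log(z-y_k),\qquad\varphi:=H^{-1}(H+1).
\]
This is an extremal map of Cowen and Pommerenke. It belongs to $\U$, being the time-one map of the generator $1/H'$ from Theorem~\ref{TA}. The function $H$ maps the half-plane onto a horizontal strip minus $n-1$ horizontal half-lines. So $\varphi$ is a slit map with $Q_0=Q_1=(\di H)^2$, and $(v,s):=(v(\varphi),s(\varphi))\in\partial\W$. It suffices to show that $M(v,s)$ is positive definite, since then it is so at nearby points outside $\W$.

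Suppose that $M(v,s)\xi=0$ with $\xi\ne0$. In the notation of \eqref{gram},
\[
\|u-TT^*u\|^2\le\|u\|^2-\|T^*u\|^2\to0 .
\]
Passing to pointwise limits, we obtain \eqref{UU}. The squares of $\di U_{v_0,\xi}$ and $\di U_{v,\xi}$ descend to non-zero rational quadratic differentials $R_0(\di H)^2$ and $R_1(\di H)^2$, with $R_1\circ\varphi=R_0$. The rational function $R_1$ has odd order at $w$, so it is not constant. Hence $\varphi$ is algebraic.

On the compact Riemann surface of $\varphi$, the meromorphic functions $f_k:=(\varphi-y_k)/(z-y_k)$ satisfy $\sum_k\alpha_k\,\di f_k/f_k=0$. The residues of $\di f_k/f_k$ are integers, so by the choice of the $\alpha_k$ they all vanish. Thus every $f_k$ is constant. Then $\varphi$ is affine and fixes $y_1$ and $y_2$, so $\varphi=\id$. This contradiction completes the proof.
\end{proof}

\end{document}
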